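\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pa}{\partial}
\newcommand{\gr}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{\bf On the two-phase Serrin-type problem\\ with an arbitrary core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
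\maketitle

\begin{abstract}
We study the two-phase overdetermined problem of Serrin-type in which the core is given and the surrounding domain is unknown. We prove existence for every bounded measurable core and every conductivity, as soon as the volume exceeds a threshold with explicit dependence on the contrast. For large volumes there is exactly one convex solution. If the core is the better conductor, there are also nonconvex solutions, which disproves three conjectures of Cavallina and Yachimura. In the plane, we also remove the exceptional conductivities from their local existence theorem.
\end{abstract}

\section{Introduction and main results}

Let $N\ge2$. By a \emph{core} we mean a bounded measurable set $D\subset\RR^N$ of positive measure. Fix a positive constant $\sigma_c\neq1$, and put $\sigma=\sigma_c$ in $D$ and $\sigma=1$ elsewhere. For a bounded domain $\Om\supset\overline D$ of class $C^2$ with outward unit normal $n$, consider
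\begin{equation}\label{odp}
\begin{cases}
-\dv(\sigma\gr u)=N&\text{in }\Om,\\
u=0&\text{on }\pa\Om,\\
\pa_nu=-\gamma&\text{on }\pa\Om.
\end{cases}
\end{equation}
The right-hand side $N$ is only a normalization, and the divergence theorem forces $\gamma=N|\Om|/|\pa\Om|$. We write $B=B_1$ for the unit ball, $S=\pa B$, and $\kappa=\max\{\sigma_c,1/\sigma_c\}$ for the contrast.

\begin{problem}[Outer problem]
Given a core $D$ and $\rho>0$, find a domain $\Om\supset\overline D$ with $|\Om|=|B_\rho|$ in which \eqref{odp} is solvable. Such a domain is called a solution.
\end{problem}

Without a core, the solutions are the balls, by Serrin's theorem \cite{Se}. Nonradial two-phase configurations were found in \cite{CMS}. The outer problem was then studied by Cavallina and Yachimura \cite{CY}. For $0<R<1$, let $\Sigma$ be the finite set of positive values taken by
\[
s(k)=\frac{k(N+k-1)-(N+k-2)(k-1)R^{2-N-2k}}{k(N+k-1)+k(k-1)R^{2-N-2k}},\qquad k=1,2,\dots
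\]
Their main theorem gives a solution close to $B$ when $D$ is $C^{2,\alpha}$-close to $B_R$ and $\sigma_c\notin\Sigma$. They asked for a global theory \cite[Problem 7.3]{CY} and made the following conjectures.
\begin{itemize}
\item If $\sigma_c>1$, the solution exists and is unique for all volumes above a threshold (the first assertion of \cite[Conjecture 7.5]{CY}).
\item Solutions with the same core and different volumes are nested \cite[Conjecture 7.6]{CY}.
\item If $\sigma_c>1$ and $D$ is convex, every solution is convex \cite[Conjecture 7.7]{CY}.
\end{itemize}

The later existence results that we know of are also local. Symmetry breaking branches with $D=B_R$ bifurcate at the values in $\Sigma\subset(0,1]$, see \cite{CY2}. Families of solutions near a nondegenerate solution, and near the one-phase ball, are constructed in \cite{Ca1}. As for a priori information, \cite{CPY} estimates the distance of a solution from a ball when the problem is close to the one-phase problem, and \cite{Ca2} rules out long tentacles.

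Our first result solves the outer problem with no assumption on the shape, topology or regularity of the core, and with no exceptional conductivity.

\begin{theorem}\label{thm1}
There is a constant $C_N$, depending only on $N$, such that the following holds for every $\sigma_c$.
\begin{enumerate}
\item[(i)] If $\rho\ge C_N\sqrt\kappa\,r$, then for every core $D\subset B_r$ the outer problem has a strictly convex solution containing $B_r$.
\item[(ii)] If $\rho\le\frac12\sqrt\kappa\,r$, then there is a core $D\subset B_r$, made of two ellipsoids, for which no convex solution contains $B_r$.
\end{enumerate}
\end{theorem}

Thus the threshold in statement (i) is optimal up to a dimensional constant. The next two theorems deal with the conjectures. The uniqueness in the first one assumes no closeness to a ball.

\begin{theorem}\label{thm2}
For every core $D$ and every $\sigma_c$ there is $\rho_0$ such that, for $\rho\ge\rho_0$, the outer problem has exactly one convex solution $\Om^\rho$. We have $\overline{\Om^\rho}\subset\Om^{\rho'}$ for $\rho_0\le\rho<\rho'$. Moreover, there is a point $z_D$ such that the Hausdorff distance between $\pa\Om^\rho$ and $\pa B_\rho(z_D)$ is $O(\rho^{-N})$.
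\end{theorem}

\begin{theorem}\label{thm3}
Let $\sigma_c>1$ and let $D$ be any core. For all large $\rho$ the outer problem has at least two nonconvex solutions. They can be chosen so that, as $\rho\to\infty$,
\[
\dist(D,\pa\Om)=\Big(\frac12+o(1)\Big)\Big(\frac{(N-1)\,\mu\,\rho}{|B|}\Big)^{\frac1{N+1}},
\]
where $\mu=\mu(\Om)$ is an eigenvalue of the polarization tensor \eqref{M} of $D$.
\end{theorem}

For large $\rho$, such a solution of volume $|B_{\rho+1}|$ cannot contain $\Om^\rho$. Hence all three conjectures are false, even when $D$ is a ball. The first two become true for convex solutions of large volume.

Finally, we strengthen the local theorem of \cite{CY} in its own setting. The core need only be close to $B_R$ in measure, and in the plane the set $\Sigma$ plays no role.

\begin{theorem}\label{thm4}
Let $0<R<R'<1$ and $0<\alpha<1$. Suppose that $N=2$ or $\sigma_c\notin\Sigma$. If $D\subset B_{R'}$ and $|D\triangle B_R|$ is small enough, then the outer problem has a solution of volume $|B|$, which tends to $B$ in $C^{2,\alpha}$ as $|D\triangle B_R|\to0$.
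\end{theorem}

After scaling, a large volume means a small core. We solve the problem up to a Lagrange multiplier and then choose the position of the core. This scheme, and the use of a reduced energy, are known for one-phase problems with smooth coefficients \cite{FM,DEP}. Here the reduction must remain valid when the core approaches the free boundary, since the nonconvex solutions arise there. We also need an a priori estimate showing that it captures every convex solution.

Section \ref{s2} collects some tools. Section \ref{s3} contains the reduction and the proof of Theorem \ref{thm1}(i). Theorem \ref{thm3} is proved in Section \ref{s4}, Theorems \ref{thm2} and \ref{thm1}(ii) in Section \ref{s5}, and Theorem \ref{thm4} in Section \ref{s6}. Section \ref{s7} lists what remains open.

\section{Preliminaries on polarization and regularity}\label{s2}

\subsection{Polarization}
We recall a classical formalism from the theory of composites \cite{Mi}. Let $-\Delta\Gamma=\delta_0$, so that $\gr\Gamma(x)=-x/(|S||x|^N)$. For a compactly supported $p\in L^2(\RR^N;\RR^N)$ set
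\[
W_p(x)=\int\gr\Gamma(x-y)\cdot p(y)\,dy.
\]
Then $-\Delta W_p=\dv p$ and $\gr W_p=-\Pi p$, where $\Pi$ is the orthogonal projection of $L^2$ onto gradient fields.

Let $u$ solve the first two equations of \eqref{odp} for a core $E$, and put
\[
p=(\sigma_c-1)\one_E\gr u,\qquad v=u-W_p.
\]
The differential equation says that $-\Delta v=N$ in $\Om$. The definition of $p$ is equivalent to
\[
p=\cM_E\gr v,\qquad \cM_E=\big((\sigma_c-1)^{-1}+\one_E\Pi\one_E\big)^{-1}\ \text{ on }L^2(E;\RR^N).
\]
The operator $\cM_E$ is self-adjoint and commutes with translations and dilations of the set. Since $0\le\Pi\le1$,
\begin{equation}\label{spec}
\frac{\kappa-1}{\kappa}\le\operatorname{sgn}(\sigma_c-1)\,\cM_E\le\kappa-1.
\end{equation}
We write $\cM=\cM_D$. The \emph{polarization tensor} of $D$ is the symmetric matrix
\begin{equation}\label{M}
M\xi=\int_D\cM\xi\qquad(\xi\in\RR^N).
\end{equation}
By \eqref{spec} it is definite, with the sign of $\sigma_c-1$.

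\begin{lemma}\label{force}
If $\Om$ is of class $C^{1,\alpha}$, then $\int_{\pa\Om}|\gr u|^2n=2\int_E(\gr^2v)\,p$.
\end{lemma}
\begin{proof}
Let $\tilde p$ be a radial mollification of $p$. Then $\tilde u=v+W_{\tilde p}$ equals $u$ near $\pa\Om$. The tensor $2\gr\tilde u\otimes\gr\tilde u+(2N\tilde u-|\gr\tilde u|^2)I$ has normal component $|\gr u|^2n$ on $\pa\Om$ and divergence $-2(\dv\tilde p)\gr\tilde u$. Moreover $\int(\dv\tilde p)\gr W_{\tilde p}=-\int_{\RR^N}\Delta W_{\tilde p}\gr W_{\tilde p}=0$. Integrate by parts and let $\tilde p\to p$.
\end{proof}

\subsection{Regularity and rigidity}
We use the following known facts.

(a) The Dirichlet-to-Neumann map $\Lambda$ of $B$ is elliptic of order one and multiplies spherical harmonics of degree $k$ by $k$. On functions orthogonal to the degrees $0$ and $1$, the operator $\Lambda-1$ is an isomorphism $C^{m+1,\alpha}\to C^{m,\alpha}$ and $W^{1,N}\to L^N$.

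(b) If \eqref{odp} is solvable in a $C^{1,\alpha}$ domain containing $\overline D$, then the boundary is analytic. This follows from the hodograph method of \cite{KN}; see also \cite[Remark 1.2]{Ca2}.

(c) Suppose that $K$ is a bounded Lipschitz domain, $u\in H^1(\RR^N)$ vanishes outside $K$, and $-\Delta u=N\one_K-\gamma\,\mathcal H^{N-1}|_{\pa K}$ in $\RR^N$. Then $K$ is a ball. This is a theorem of Figalli and Zhang \cite{FZ}.

\section{Existence for an arbitrary core}\label{s3}

\subsection{Reduction to the position of the core}
In Sections \ref{s3}--\ref{s5} we take $\alpha=1/4$ and $X=C^{1,\alpha}(S)$. By scaling we assume $D\subset B$. Fix a smooth $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[\frac34,\infty)$. For small $g\in X$ put
\[
\Phi_g(x)=\big(1+\chi(|x|)\,g(x/|x|)\big)x,\qquad\Om_g=\Phi_g(B).
\]
For $\ep>0$ and $z\in B$ define
\[
d=1-|z|,\qquad \eta=\kappa\,\ep^Nd^{-N-\alpha},\qquad \zeta=\Phi_g(z),\qquad E=\zeta+\ep D.
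\]
The core $E$ is carried along by $\Phi_g$, which keeps the estimates uniform as $d\to0$. If $g$ and $\eta$ are small, then $\ep\le d/8$ and $\dist(\zeta,\pa\Om_g)\ge d/2$. Let $u,p,v$ correspond to the pair $(E,\Om_g)$, and set
\[
h=v-\tfrac12(1-|x|^2),\qquad F(y)=\gr v(\zeta+\ep y).
\]
The function $h$ is harmonic in $\Om_g$.

\begin{proposition}\label{red}
There are $\delta_0,\eta_0,C>0$, depending only on $N$, with the following property. If $\eta<\eta_0$, there is exactly one $g=g(\ep,z)$ with $\|g\|_X\le\delta_0$ such that
\begin{equation}\label{proj}
|\Om_g|=|B|,\qquad\int_{\Om_g}x=0,\qquad|\gr u|^2=1+a+\lambda\cdot x\ \text{ on }\pa\Om_g
\end{equation}
for some $a\in\RR$ and $\lambda\in\RR^N$. It is of class $C^1$ in $(\ep,z)$, and
\begin{gather}
\|g\|_X+|\lambda|+\|\gr h\|_{C^\alpha(\overline{\Om_g})}\le C\|p\|_{L^1}d^{-N-\alpha}\le C^2\eta,\label{est}\\
\|\pa_zg\|_{L^\infty}\le C\big(\eta^2/d+\kappa\,\ep^Nd^{-N-1/N}\big).\label{dz}
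\end{gather}
For $|z|\le\frac14$ we also have $\|g\|_{C^{2,\alpha}}\le C\eta$. In that range $g$ and $h|_{B_{1/2}}$ are $C^1$ in $(\ep,z)$ up to $\ep=0$, where they vanish.
\end{proposition}

\begin{proof}
\emph{Step 1: the free boundary for a given field.}
For $f\in X$ let $G_gf=(\gr h_f)\circ\Phi_g$, where $h_f$ is harmonic in $\Om_g$ and $h_f\circ\Phi_g=f$ on $S$. Pulled back to $B$, the Laplacian is a divergence form operator whose $C^\alpha$ coefficients depend smoothly on $g$. By \cite[Theorem 8.34]{GT}, the operator $G_g:X\to C^\alpha(\overline B;\RR^N)$ depends smoothly on $g$.

For $w=(w_0,w_1)\in X\times C^\alpha(S;\RR^N)$ define on $S$
\[
\mathcal N(g,w)=\big|-\Phi_g+G_g(g+\tfrac12g^2-w_0)+w_1\big|^2.
\]
If $w=(W_p,\gr W_p)\circ\Phi_g$, then $\mathcal N=|\gr u|^2\circ\Phi_g$. We have $\mathcal N(0,0)=1$, and the differential there is $2(1-\Lambda)g+2\Lambda w_0-2\theta\cdot w_1$, where $\theta\in S$.

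Consider the equation $\mathcal N(g,w)=1+a+\lambda\cdot\Phi_g$ together with the two constraints in \eqref{proj}. By (a), its linearization in $(g,a,\lambda)$ is invertible. So for small $w$ it has a unique small solution. This solution is smooth in $w$ and satisfies $\|g\|_X+|a|+|\lambda|\le C\|w\|$. Note that $a$ and $\lambda$ are automatically small when $g$ and $w$ are. Write $g=\cG(w)$. From (a) and $W^{1,N}(S)\subset L^\infty(S)$ we get
\begin{equation}\label{Linf}
\|\cG'(0)w\|_{L^\infty}\le C\big(\|w_0\|_{W^{1,N}}+\|w_1\|_{L^N}\big).
\end{equation}

\emph{Step 2: the field of the core.}
Treat $F\in C(\overline B;\RR^N)$, with $\|F\|_\infty\le2$, as an independent variable, and define $p(\zeta+\ep y)=\cM F(y)$. By \eqref{spec}, $\|p\|_{L^1}\le C\kappa\ep^N$. The pair $w=(W_p,\gr W_p)\circ\Phi_g$ is given by
\begin{equation}\label{w}
w(\theta)=\ep^N\int_D(\gr\Gamma,\gr^2\Gamma)\big(\Phi_g(\theta)-\Phi_g(z)-\ep y\big)\,\cM F(y)\,dy.
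\end{equation}
The argument of the kernel has length comparable to $|\theta-z|\ge d$. Hence
\begin{equation}\label{wb}
|w_0|+|\gr_Sw_0|+|w_1|\le C\|p\|_{L^1}|\theta-z|^{-N},\qquad\|w\|\le C\|p\|_{L^1}d^{-N-\alpha}.
\end{equation}
A variation $\dot g$ changes that argument by a $C^{1,\alpha}$ function of size $O(|\theta-z|\,\|\dot g\|_X)$, which compensates the additional derivative on the kernel. A derivative in $z$ costs at most a factor $C/d$. Therefore \eqref{wb}, with $\kappa\ep^N$ in place of $\|p\|_{L^1}$, also holds for $\pa_gw$, $\pa_Fw$ and $d\,\pa_zw$.

\emph{Step 3: elimination of $F$.}
Let $f=g+\frac12g^2-w_0$. By Section \ref{s2}, the function $\frac12(1-|x|^2)+h_f+W_p$ is the solution $u$ of the Dirichlet problem whenever $F$ is a fixed point of
\[
\cF(F)(y)=-\zeta-\ep y+\gr h_f(\zeta+\ep y).
\]
Clearly $\|\cF(F)\|_\infty\le2$ and $\|\pa_F\cF\|\le C\eta$. Interior estimates give $d\|\pa_z\cF\|\le C$. If $\varphi$ is a radial mollifier of radius $d/4$, the mean value property reads
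\[
\gr h_f(\zeta+\ep y)=\int_BG_gf(\xi)\,\varphi\big(\Phi_g(z)-\Phi_g(\xi)+\ep y\big)\det\gr\Phi_g(\xi)\,d\xi.
\]
The same compensation as in Step 2 now gives $\|\pa_g\cF\|\le C$. So there is a unique fixed point $F(g,z)$, and $\|\pa_gF\|+d\|\pa_zF\|\le C$. Substituting it in \eqref{w}, we obtain a $C^1$ function $w(g,z)$. The bounds of Step 2 on $w$, $\pa_gw$ and $d\,\pa_zw$ remain valid for it.

\emph{Step 4: conclusion.}
Problem \eqref{proj} is the equation $g=\cG(w(g,z))$. The right-hand side has norm and Lipschitz constant $O(\eta)$. This proves existence, uniqueness, $C^1$ dependence and \eqref{est}. Differentiating, we get $\|\pa_zg\|_X\le C\eta/d$, and then
\[
\pa_zg=\cG'(0)\pa_zw+O(\eta^2/d)\quad\text{in }X.
\]
The $L^N(S)$ norm of $|\theta-z|^{-N}$ is at most $Cd^{1-N-1/N}$, so \eqref{Linf} gives \eqref{dz}.

For $|z|\le\frac14$ we have $\zeta=z$, and the proof works equally well in $C^{2,\alpha}(S)$. By uniqueness it produces the same $g$. In this range \eqref{w} and $\cF$ are smooth in $\ep$ across $\ep=0$, which gives the last assertion.
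\end{proof}

For $g=g(\ep,z)$ define
\[
L(\ep,z)=\int_D\gr^2v(\zeta+\ep y)\,\cM F(y)\,dy.
\]
Lemma \ref{force} and \eqref{proj} give $|B|\lambda=2\ep^NL$. In view of (b), \emph{the domain $\ep^{-1}(\Om_g-\zeta)$ solves the outer problem with $\rho=1/\ep$ if and only if $L(\ep,z)=0$.}

\subsection{The central solution}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
Take $r=1$ and suppose that $s=\sqrt\kappa\,\ep$ is smaller than a dimensional constant. Since $\kappa\ep^N\le s^2$, Proposition \ref{red} applies for $|z|\le\frac14$.

Let $\|\cdot\|_*$ be the norm of the inner product $\operatorname{sgn}(\sigma_c-1)\int_D\cM F_1\cdot F_2$, and let $m^2=(\kappa-1)|D|$. By \eqref{spec} and duality,
\[
\|F_1\|_*\le m\|F_1\|_\infty,\qquad\|\cM F\|_{L^1}\le m\|F\|_*,\qquad\|z\|_*\ge m|z|/\sqrt\kappa.
\]
By \eqref{est} and interior estimates, $|\gr h|+|\gr^2h|\le C\ep^Nm\|F\|_*$ on $E$. Recall that $F=-z-\ep y+\gr h$ and $\gr^2v=-I+\gr^2h$. For $|z|=\frac14$ we deduce
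\[
\|F+z\|_*\le4s\|z\|_*+Cs^2\|F\|_*,\qquad\|(\gr^2v)z+z\|_*\le Cs^2\|F\|_*.
\]
So both $F$ and $(\gr^2v)z$ lie within $\frac14\|z\|_*$ of $-z$, and their inner product is positive. This means that $(\sigma_c-1)L\cdot z>0$ for $|z|=\frac14$.

By Brouwer's theorem, $L(\ep,\cdot)$ has a zero in $B_{1/4}$. The corresponding $\Om_g$ contains $B_\ep(z)$. It is strictly convex because $\|g\|_{C^2}\le Cs^2$.
\end{proof}

From now on constants may depend on $D$ and $\sigma_c$.

\begin{lemma}\label{central}
For small $\ep$, the map $L(\ep,\cdot)$ has exactly one zero with $|z|\le\frac14$. The corresponding solutions $\Om^\rho$, $\rho=1/\ep$, are convex and satisfy the last two assertions of Theorem \ref{thm2}.
\end{lemma}
\begin{proof}
In this range $L$ is $C^1$ up to $\ep=0$, and $L(0,z)=Mz$. Hence there is a unique zero $z(\ep)$, of class $C^1$, with $z(0)=0$. The radial function $\mathcal R(\ep,\theta)$ of $\Om_g-z(\ep)$ is $C^1$ and $\mathcal R(0,\cdot)=1$. Thus $\pa_\rho\big(\rho\,\mathcal R(1/\rho,\theta)\big)=\mathcal R-\ep\,\pa_\ep\mathcal R>0$, and the domains are nested.

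Next, $F=O(\ep)$, so \eqref{est} shows that $g$ and $\gr h$ are $O(\ep^{N+1})$. The equation $L=0$ becomes $z=-\ep z_D+O(\ep^{N+1})$ with $z_D=M^{-1}\int_D\cM(\mathrm{Id})$. Scaling by $\rho$ gives the Hausdorff estimate.
\end{proof}

\section{Nonconvex solutions}\label{s4}

\subsection{A core close to the free boundary}
Near the free boundary, the core interacts with its mirror image.

\begin{lemma}\label{layer}
Consider a sequence of pairs $(\ep,z)$ with $d\to0$, $\eta\to0$ and $-z/|z|\to\nu$. Put $\tau=\ep^Nd^{-N-1}$, and write $q=M\nu=q'+q_\nu\nu$ with $q'\perp\nu$. Then
\begin{equation}\label{Lexp}
L=-q+\tau\,\frac{|q'|^2+(N-1)q_\nu^2}{2^{N+1}|B|}\,\nu+o(1+\tau).
\end{equation}
If $L=0$ along the sequence, then $q'=0$, $\tau q_\nu\to2^{N+1}|B|/(N-1)$, and $\Om_g$ is eventually nonconvex.
\end{lemma}

\begin{proof}
Let $x_0=\Phi_g(z/|z|)$, so that $\zeta=(1-d)x_0$. In the variable $\xi=(x-x_0)/d$, the domains converge locally in $C^1$ to $\HH=\{\xi\cdot\nu>0\}$ and the core shrinks to the point $\nu$. By \eqref{est}, $F\to\nu$ uniformly. Hence, smoothly away from $\nu$,
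\[
\frac{W_p(x_0+d\xi)}{\tau d^2}\to U(\xi):=q\cdot\gr\Gamma(\xi-\nu).
\]
Since $\eta d^\alpha=\kappa\tau d$, the gradients of the functions
\[
\frac{h(x_0+d\xi)-h(x_0)-d\,\gr h(x_0)\cdot\xi}{\tau d^2}
\]
have bounded $C^\alpha$ seminorms. Along a subsequence these functions converge in $C^1$, locally up to the boundary, to a harmonic function $\tilde h$ in $\HH$ with $|\gr\tilde h|\le C|\xi|^\alpha$.

We identify $\tilde h$. Let $Z=\gr(h+W_p)$, which is $O(\eta)$ on $\pa\Om_g$. There \eqref{proj} reads
\[
|x|^2-2x\cdot Z+|Z|^2=1+a+\lambda\cdot x.
\]
Consider a part of the boundary where $\xi$ is bounded. On it $|x|^2$, $\lambda\cdot x$ and $(x-x_0)\cdot Z$ oscillate by $O(\eta d)$, while $|Z|^2$ oscillates by $O(\eta\tau d)$. Both quantities are $o(\tau d)$, because $\eta=\kappa\tau d^{1-\alpha}$ and $\eta\to0$. So $x_0\cdot Z$ oscillates by $o(\tau d)$, and $\pa_\nu(\tilde h+U)$ is constant on $\pa\HH$.

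The even reflection of $U$ is $U^*(\xi)=q^*\cdot\gr\Gamma(\xi+\nu)$, where $q^*=q'-q_\nu\nu$. The function $\tilde h-U^*$ is harmonic in $\HH$, grows subquadratically and has constant normal derivative. By reflection and Liouville's theorem it is affine.

It follows that $\gr^2h=\tau(\gr^2U^*(\nu)+o(1))$ on the core, and therefore
\[
L=-q+\tau\,\gr\big[(q\cdot\gr)(q^*\cdot\gr)\Gamma\big](2\nu)+o(1+\tau).
\]
The function in brackets is $(q'\cdot\gr)^2\Gamma-q_\nu^2\pa_\nu^2\Gamma$. It is even in the tangential variable, and at $t\nu$ it equals $-(|q'|^2+(N-1)q_\nu^2)\,t^{-N}/|S|$. As $|S|=N|B|$, this proves \eqref{Lexp}.

Suppose that $L=0$. Since $q_\nu\ne0$, \eqref{Lexp} shows that $\tau$ is bounded, that $q'=0$, and that $\tau q_\nu$ has the stated limit. Near $x_0$, write $\pa\Om_g$ as the graph of a function $f$ over the hyperplane through $x_0$ orthogonal to $z$, with height measured inwards. For bounded $\xi'$ we have $f(d\xi')=o(d)$. Insert the expansions above in $\frac12(1-|x|^2)+h+W_p=0$, and use $U^*=U$ on $\pa\HH$. We obtain, locally uniformly,
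\[
c\,\frac{f(d\xi')}{d^2}+\ell(\xi')=\frac{|\xi'|^2}2-\frac{2^{N+2}}{N(N-1)}\,(1+|\xi'|^2)^{-N/2}+o(1).
\]
Here the constants $c\to1$ and the affine functions $\ell$ vary along the sequence. At $|\xi'|=1$, the second radial derivative of the limit function is $1-\frac N{N-1}2^{N/2}<0$. So this function is not a limit of convex functions, and $\Om_g$ is eventually nonconvex.
\end{proof}

\begin{corollary}\label{off}
Along any sequence of zeros of $L$ with $\eta\to0$ and $|z|\ge\frac14$, we have $d\to0$, and $\Om_g$ is eventually nonconvex.
\end{corollary}
\begin{proof}
If $d$ stays away from $0$ along a subsequence, \eqref{est} gives $L-Mz\to0$, which is impossible. Now apply Lemma \ref{layer} to subsequences.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Here $M$ is positive definite. Let $\mu_1$ be its least eigenvalue, and put $\tau_1=2^{N+2}|B|/((N-1)\mu_1)$. Define $d_1$ by $\ep^N=\tau_1d_1^{N+1}$, and consider the shell
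\[
A=\{\tfrac14\le|z|\le1-d_1\}.
\]
On $A$ we have $\eta\le Cd_1^{1-\alpha}$, and \eqref{dz} gives $\|\pa_zg\|_\infty\le C(d_1^{1-2\alpha}+d_1^{1-1/N})$. Thus, as $\ep\to0$, Proposition \ref{red} applies on $A$, and the map $\zeta(z)=\Phi_{g(\ep,z)}(z)$ satisfies $\gr\zeta=I+o(1)$ uniformly.

Let $T(z)=N\int_{\Om_g}u$. To differentiate $T$, use the translated domain $\Om_g-\zeta$, whose core $\ep D$ is fixed. By Hadamard's formula, the variation of $T$ is the boundary integral of $|\gr u|^2$ times the normal velocity. The volume of this domain is constant and its barycenter is $-\zeta$. Hence \eqref{proj} gives
\[
\gr T=-|B|(\gr\zeta)^{\mathsf T}\lambda=-2\ep^N(\gr\zeta)^{\mathsf T}L.
\]
In particular, the critical points of $T$ are zeros of $L$.

On $|z|=\frac14$ we have $L=Mz+o(1)$, so $\gr T\cdot z<0$. On $|z|=1-d_1$, \eqref{Lexp} shows that $L$ is bounded and that $-L\cdot z\ge\mu_1+o(1)$, so $\gr T\cdot z>0$. Thus $\gr T$ points out of $A$ on all of $\pa A$. Since $A$ is not contractible, the Lusternik--Schnirelmann theorem gives at least two interior critical points.

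They give different solutions, because the domain $\Om_g-\zeta$ determines $\zeta$, then $g$, then $z$. These solutions are nonconvex for small $\ep$ by Corollary \ref{off}. In the original scale $\dist(D,\pa\Om)=(1+o(1))\,d/\ep$. The formula in Theorem \ref{thm3} now follows from Lemma \ref{layer}, with $\mu=q_\nu$. \qed

\section{Uniqueness among convex domains}\label{s5}

\subsection{Convergence to a ball}
If $\Om$ is a solution and $u$ is extended by zero, then
\begin{equation}\label{distr}
-\Delta u=N\one_\Om-\gamma\,\mathcal H^{N-1}|_{\pa\Om}+\dv p\quad\text{in }\RR^N.
\end{equation}

\begin{lemma}\label{cpt}
Fix $r>0$. Let $\Om_j$ be convex solutions of volume $|B|$ for cores $E_j\subset B_r$ with $|E_j|\to0$. Then $\gr u_j$ is the sum of a uniformly bounded field and a field of $L^2$ norm $O(|E_j|^{1/2})$. In particular $\|p_j\|_{L^2}=O(|E_j|^{1/2})$. Along a subsequence, $\Om_j$ converges in $C^1$ to a ball $B_1(b)$, $\gamma_j\to1$, and $v_j\to\frac12(1-|x-b|^2)$ locally smoothly in $B_1(b)$.
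\end{lemma}
\begin{proof}
We first bound $R_0=\max_{\overline{\Om_j}}|x|$ by moving planes, as in \cite[Theorem II]{Ca2}. Let the maximum be attained at $x_0$, and suppose $R_0\ge10r$. For a unit vector $e$ and $t>0.55R_0$, the cap $\Om_j\cap\{x\cdot e>t\}$ and its reflection both avoid $\overline{B_r}$. If the moving plane stopped at such a $t$, Serrin's argument \cite{Se} would show that $\overline{\Om_j}$ is the closure of their union. This is impossible, since $E_j\subset\Om_j$.

Hence all these reflected caps lie in $\Om_j$. It follows that $x_0-se\in\overline{\Om_j}$ whenever $e\cdot x_0\ge0.75R_0$ and $0\le s\le0.4R_0$. These points fill a cone of volume $c_NR_0^N$, so $R_0$ is bounded.

Let $u_j^0\in H_0^1(\Om_j)$ solve $-\Delta u_j^0=N$. Comparison with a slab and the maximum principle bound $|\gr u_j^0|$ uniformly. The energy estimate gives $\|\gr(u_j-u_j^0)\|_{L^2}\le C|E_j|^{1/2}$.

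By Blaschke's theorem, a subsequence of $\Om_j$ converges to a convex body of volume $|B|$, and the surface measures converge weakly. Passing to the limit in \eqref{distr} and using (c), we see that the limit is a unit ball. By convexity the normals converge uniformly. The last assertion follows from $W_{p_j}\to0$ in $L^1_{\rm loc}$ and interior estimates.
\end{proof}

\subsection{An a priori estimate}
For a unit vector $\nu$ define
\[
\Psi_\nu(x)=\int_0^\infty\frac{x\cdot\nu+s}{|x+s\nu|^N}\,\frac{ds}{\sqrt s}.
\]
This function is harmonic off the ray $\{-s\nu:s\ge0\}$, homogeneous of degree $\frac32-N$, and positive on $\{x\cdot\nu\ge0\}\setminus\{0\}$.

\begin{lemma}\label{curv}
Let $\Om$ be a convex solution that is sufficiently $C^1$-close to a unit ball. For $y\in\pa\Om$ put $\nu=-n(y)$ and $I(y)=\int p(x)\cdot\gr\pa_\nu\Psi_\nu(x-y)\,dx$. Then
\[
I(y)\ge-C,\qquad|n(x)-n(y)|\le C\big(1+|I(y)|\big)|x-y|^{1/2}\quad(x\in\pa\Om),
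\]
where $C$ depends only on $N$.
\end{lemma}
\begin{proof}
Let $H\ge0$ be the sum of the principal curvatures, and let $\Psi$ be harmonic near $\overline\Om$. Testing \eqref{distr} with $\pa_\nu\Psi$ gives
\[
\int p\cdot\gr\pa_\nu\Psi=N\int_{\pa\Om}\Psi\,n\cdot\nu-\gamma\int_{\pa\Om}\pa_\nu\Psi.
\]
The tangential divergence theorem for $\Psi\nu$ gives $\int_{\pa\Om}\pa_\nu\Psi=\int_{\pa\Om}(H\Psi+\pa_n\Psi)\,n\cdot\nu$. Since $\int_{\pa\Om}\pa_n\Psi=0$, we arrive at
\begin{equation}\label{id}
\int p\cdot\gr\pa_\nu\Psi=\int_{\pa\Om}(N-\gamma H)\,\Psi\,n\cdot\nu-\gamma\int_{\pa\Om}(1+n\cdot\nu)\,\pa_n\Psi.
\end{equation}
Apply this to $\Psi_\nu(x-y+t\nu)$ and let $t\downarrow0$. As $\pa\Om$ is smooth, dominated convergence shows that \eqref{id} holds for $\Psi=\Psi_\nu(\cdot-y)$.

Let $r_0$ be a small dimensional constant. Near $y$, the boundary is the graph of a convex function $f\ge0$ over the tangent plane, with $f(0)=0$. Put $\omega(r)=\sup_{|x'|\le r}|\gr f|$. If $\Om$ is close enough to a ball, then $\omega(4r_0)\le5r_0$. For $r\le r_0$, convexity gives
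\[
\omega(r)\le\frac1r\sup_{|x'|\le2r}f\le Cr^{1-N}\int_{|x'|=4r}f\le Cr^{2-N}\int_{|x'|<4r}\Delta f.
\]
Here the second step uses that $f$ is subharmonic, and the third uses $f\le x'\cdot\gr f$. By Fubini's theorem,
\[
K:=\int_0^{r_0}\omega(r)\,r^{-3/2}\,dr\le C\int_{|x'|<4r_0}|x'|^{3/2-N}\Delta f<\infty.
\]

We now estimate the right-hand side of \eqref{id}. On $|x'|<4r_0$ we have $H\ge c\Delta f$ and $n\cdot\nu\le-\frac12$, so there the term containing $H$ contributes at least $cK$. Since $0\le1+n\cdot\nu\le|\gr f|^2$, the part of the last integral over $|x'|<r_0$ is at most $C\omega(r_0)K$ in absolute value. All remaining contributions are bounded by a constant $C(r_0)$, because $\int_{\pa\Om}H$ is bounded for convex bodies of bounded diameter.

For small $r_0$ we conclude that $I(y)\ge\frac c2K-C$. Both claims follow, as $\omega(r)\le CKr^{1/2}$ for $r\le r_0/2$.
\end{proof}

The lower bound on $I$ keeps the core away from the boundary.

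\begin{lemma}\label{far}
Assume $0\in D\subset B$. Let $\Om_j$ be convex solutions of volume $|B|$ for the cores $\ep_jD$, where $\ep_j\to0$, and let $\ell_j=\dist(0,\pa\Om_j)$. Then $\ep_j^N\ell_j^{-N-1/2}$ is bounded.
\end{lemma}
\begin{proof}
Suppose that it tends to infinity along a subsequence. Then $\ell_j\to0$. We may assume that the conclusions of Lemma \ref{cpt} hold, and that $\ell_j/\ep_j$ either converges or tends to infinity. Put $s_j=\ep_j$ in the first case and $s_j=\ell_j$ in the second.

Along a further subsequence, $\Om_j/s_j$ converges locally in $C^1$ to a half-space $\HH=\{\xi\cdot\nu+t>0\}$, where $t=\lim\ell_j/s_j$. By Lemma \ref{cpt} we may also assume that $u_j(s_j\xi)/s_j\rightharpoonup\tilde u$ in $H^1_{\rm loc}$ and $p_j(s_j\xi)\rightharpoonup\tilde p$ in $L^2$. Here $\tilde u=0$ outside $\HH$, $\gr\tilde u\in L^\infty+L^2$, and $\tilde p$ is supported in $\overline B$.

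By \eqref{distr}, the function $\tilde u-(\xi\cdot\nu+t)_+-W_{\tilde p}$ is harmonic in $\RR^N$. Its gradient lies in $L^\infty+L^2$, so it is constant. This gradient is square integrable outside $\HH$, so it vanishes. Therefore
\begin{equation}\label{bu}
\gr\tilde u=\nu\one_{\HH}+\gr W_{\tilde p}.
\end{equation}

In the first case $D\subset\overline\HH$ and $\tilde p=(\sigma_c-1)\one_D\gr\tilde u$. Then \eqref{bu} gives $\tilde p=\cM\nu$, and $\int\tilde p=M\nu\neq0$. But \eqref{bu} also says that $\gr W_{\tilde p}=0$ outside $\overline\HH$. The expansion of $W_{\tilde p}$ at infinity then forces $\int\tilde p=0$, a contradiction.

In the second case $\tilde p=0$ and $t=1$. By \eqref{bu} and interior estimates, $\gr v_j\to\nu$ uniformly on the core. Hence $\ep_j^{-N}\int p_j\to q=M\nu=q'+q_\nu\nu$. For $\xi'\perp\nu$ consider
\[
\psi(\xi')=q\cdot\gr\pa_\nu\Psi_\nu(\nu+\xi')=\dv_{\xi'}\big(q'\,\pa_\nu\Psi_\nu-q_\nu\gr_{\xi'}\Psi_\nu\big)(\nu+\xi').
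\]
The field in parentheses is $O(|\xi'|^{1/2-N})$, so $\int\psi=0$. By symmetry and homogeneity, $\psi(0)=q_\nu(\frac32-N)(\frac12-N)\Psi_\nu(\nu)\ne0$. So $\psi(\xi')<0$ for some $\xi'$. Choose $y_j\in\pa\Om_j$ with $y_j/\ell_j\to-\nu-\xi'$. Since $\|p_j\|_{L^1}=O(\ep_j^N)$,
\[
I(y_j)=\ep_j^N\ell_j^{-N-1/2}\big(\psi(\xi')+o(1)\big)\to-\infty.
\]
This contradicts Lemma \ref{curv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
After a translation and a dilation, $0\in D\subset B$. By Lemma \ref{central} only uniqueness remains. If it fails, there are $\Om_j$ as in Lemma \ref{far} that differ from $\ep_j\Om^{1/\ep_j}$.

Lemma \ref{far} gives $\ep_j/\ell_j\to0$ and $|I(y)|\le C\ep_j^N\ell_j^{-N-1/2}\le C$ for all $y\in\pa\Om_j$. Translate so that the barycenter of $\Om_j$ is the origin. Then $\Om_j=\Om_{g_j}$, and the core is $\zeta_j+\ep_jD$ for some $\zeta_j$. By Lemmas \ref{cpt} and \ref{curv}, $g_j$ tends to $0$ in $C^1$ and is bounded in $C^{1,1/2}$. Hence $g_j\to0$ in $X$.

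Put $z_j=\Phi_{g_j}^{-1}(\zeta_j)$. Then $1-|z_j|$ is comparable to $\ell_j$. Since $\alpha<\frac12$, Lemma \ref{far} yields $\eta_j\to0$. By Proposition \ref{red}, $g_j=g(\ep_j,z_j)$ and $L(\ep_j,z_j)=0$ for large $j$. Convexity and Corollary \ref{off} force $|z_j|<\frac14$. So $z_j$ is the zero found in Lemma \ref{central}, a contradiction.
\end{proof}

\subsection{Optimality of the threshold}
\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Scale so that $\rho=1$. Fix $0<r'<r$ and two centered ellipsoids $Q_\pm$ of unit volume, with polarization tensors $M_\pm$. Suppose that, along a sequence $t\to0$, the cores $(r'e_1+tQ_+)\cup(-r'e_1+tQ_-)$ admit convex solutions containing $B_r$. By Lemma \ref{cpt}, a subsequence converges to a ball $B_1(b)\supset B_r$.

The field that each ellipsoid induces on the other is $O(t^N)$. So Lemma \ref{force}, divided by $t^N$, gives in the limit $M_+(r'e_1-b)+M_-(-r'e_1-b)=0$. That is,
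\[
b=r'(M_++M_-)^{-1}(M_+-M_-)e_1.
\]
When a spheroid of unit volume is flattened in the direction $\nu$, its polarization tensor tends to $((\sigma_c-1)^{-1}I+\nu\otimes\nu)^{-1}$, see \cite[Chapter 7]{Mi}. The two eigenvalues of this matrix have ratio $\kappa$. Choosing the directions in the $(e_1,e_2)$-plane, we can arrange that on this plane $M_\pm$ approach a common multiple of
\[
I+(\kappa-1)\,e_\pm\otimes e_\pm,\qquad e_\pm=\frac{\sqrt\kappa\,e_1\pm e_2}{\sqrt{\kappa+1}}.
\]
For these limit matrices, $b=r'\frac{\kappa-1}{2\sqrt\kappa}e_2$. If $Q_\pm$ are flat enough and $r'$ is close to $r$, we get $1\ge r+|b|>\frac12\sqrt\kappa\,r$. This contradicts the hypothesis.
\end{proof}

\section{Local existence near concentric balls}\label{s6}

We now prove Theorem \ref{thm4}. Given a small $\psi\in C^{2,\alpha}(S)$ of mean zero, let $\Om$ be bounded by $\{e^{\varphi(\theta)}\theta:\theta\in S\}$, where $\varphi-\psi$ is the constant for which $|\Om|=|B|$. Following \cite{CY}, define
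\[
\cE_D(\psi)=(\pa_nu+\gamma)J\in C^{1,\alpha}(S).
\]
Here $u$ solves the Dirichlet problem, $\gamma=N|\Om|/|\pa\Om|$, and $J$ is the area element of the parametrization. The function $\cE_D(\psi)$ has mean zero, and it vanishes exactly when $\Om$ is a solution.

\subsection{Rough perturbations of the core}
We claim that $\cE_D\to\cE_{B_R}$ in $C^1$, on a fixed neighborhood of $0$, as $|D\triangle B_R|\to0$. Pull the equation back to $B$ by diffeomorphisms that equal the identity near $\overline{B_{R'}}$. Let $U_D$ be the transported solution, and $\dot U_D$ its derivative with respect to $\psi$ in a unit direction.

Since $\pa B_R$ is smooth, $\gr U_{B_R}$ and $\gr\dot U_{B_R}$ are uniformly bounded in $B_{R'}$. The coefficients of the two problems differ only on $D\triangle B_R$. The energy estimate therefore bounds first $U_D-U_{B_R}$, and then $\dot U_D-\dot U_{B_R}$, by $C|D\triangle B_R|^{1/2}$ in $H^1$. Schauder estimates in $\{|x|>R'\}$ give the same bound in $C^{2,\alpha}$ near $S$. This proves the claim.

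Let $\Lambda_k$ be the eigenvalue of the two-phase Dirichlet-to-Neumann map of $(B_R,B)$ on spherical harmonics of degree $k$. By the computation in \cite[Section 3]{CY}, $\cE_{B_R}'(0)$ multiplies these harmonics by $\Lambda_k-1$, which vanishes if and only if $\sigma_c=s(k)$. The difference $\Lambda_k-k$ decays exponentially, so $\cE'_{B_R}(0)$ is Fredholm of index zero. If $\sigma_c\notin\Sigma$, it is invertible, and Theorem \ref{thm4} follows from the contraction principle.

\subsection{The exceptional conductivities in the plane}
Let $N=2$ and $\sigma_c=s(k)$. Then $k\ge2$ and $\sigma_c<1$. Separation of variables gives
\[
\Lambda_j=j\,\frac{1-m_j}{1+m_j},\qquad m_j=\frac{1-\sigma_c}{1+\sigma_c}R^{2j}.
\]
So $\Lambda_j$ is strictly increasing and $\Lambda_k=1$. The kernel $\mathcal K$ of $\cE'_{B_R}(0)$ is spanned by $\cos k\theta$ and $\sin k\theta$, where $\theta$ is now the polar angle.

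For small $Y\in\mathcal K$, solve $\cE_D(Y+\psi^\perp)\in\mathcal K$ for a small $\psi^\perp\perp\mathcal K$, and call the resulting value $\mathcal B_D(Y)$. The maps $\mathcal B_D$ are continuous and converge uniformly to $\mathcal B_{B_R}$, which commutes with rotations.

\begin{lemma}\label{cubic}
Put $b=-\dfrac{3(k^2-1)}{4(\Lambda_{2k}-1)}<0$. Then, as $a\to0$,
\[
\mathcal B_{B_R}(a\cos k\theta)=\tfrac12(k^2-1)(3b-1)\,a^3\cos k\theta+O(a^4).
\]
\end{lemma}
\begin{proof}
Write $x=e^{t+i\theta}$ and $c_j=\cos jk\theta$. Let $h_j''=(jk)^2h_j$, with $h_j(0)=1$ and $h_j'(0)=\Lambda_{jk}$. Outside $B_R$ set
\begin{align*}
\varphi&=ac_1+a^2\big(bc_2-\tfrac12\big)+a^3b_3c_3,\\
u&=\tfrac12(1-e^{2t})+\big(a-\tfrac38a^3\big)h_1(t)c_1+a^2\big(b\,h_2(t)c_2-\tfrac12\big)+a^3b_3'\,h_3(t)c_3.
\end{align*}
The function $u$ extends across $\pa B_R$ to an exact solution of $-\dv(\sigma\gr u)=2$. The curve $t=\varphi(\theta)$ encloses the area $\pi+O(a^4)$, and $\gamma=1-\frac14(k^2-1)a^2+O(a^4)$. On this curve we expand $u$ and
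\begin{equation}\label{flux}
(\pa_nu+\gamma)J=u_t-\varphi'u_\theta+\gamma\,e^\varphi\sqrt{1+\varphi'^2}.
\end{equation}

Up to order $a^2$, the function $u$ vanishes, and \eqref{flux} equals
\[
a^2\big[(\Lambda_{2k}-1)b+\tfrac34(k^2-1)\big]c_2=0.
\]
At order $a^3$ only $c_1$ and $c_3$ occur. The coefficients of $c_3$ are $b_3'-b_3$ and $\Lambda_{3k}b_3'-b_3$, up to terms independent of $b_3$ and $b_3'$. Since $\Lambda_{3k}\ne1$, we can make both vanish. The coefficient of $a^3c_1$ in $u$ is $\frac38(k^2-1)+\frac12(\Lambda_{2k}-1)b=0$. In the three terms of \eqref{flux}, the coefficients of $a^3c_1$ are
\[
\frac{5-k^2}8+\frac{5k^2-4}2\,b,\qquad-\frac{k^2}4-2k^2b,\qquad-\frac{k^2+1}8+\frac{2k^2+1}2\,b.
\]
Their sum is $\frac12(k^2-1)(3b-1)$.

By Schauder estimates, correcting the area and the Dirichlet values changes \eqref{flux} by $O(a^4)$. Since $\cE'_{B_R}(0)$ is invertible on $\mathcal K^\perp$, the exact $\psi^\perp$ differs from $a^2bc_2+a^3b_3c_3$ by $O(a^4)$. The lemma follows.
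\end{proof}

As $3b-1<0$, we have $\langle\mathcal B_{B_R}(Y),Y\rangle_{L^2}<0$ on every small circle around $0$ in $\mathcal K$. For each such circle, the same holds for $\mathcal B_D$ once $|D\triangle B_R|$ is small. Then $\mathcal B_D$ has a zero inside the circle by Brouwer's theorem. This completes the proof of Theorem \ref{thm4}. \qed

\begin{remark}
If the volume is not prescribed exactly, $\Sigma$ can be dropped in every dimension. Indeed, for fixed $\sigma_c$ the radii $R$ with $\sigma_c\in\Sigma$ are isolated in $(0,1)$. So Theorem \ref{thm4} applies after an arbitrarily small change of the outer radius.
\end{remark}

\section{Some open problems}\label{s7}

We have not been able to answer the following questions.

\begin{prob}
Does Theorem \ref{thm4} hold, with the volume exactly $|B|$, when $N\ge3$ and $\sigma_c\in\Sigma$?
\end{prob}

\begin{prob}
For $\sigma_c<1$, is $\Om^\rho$ the only solution for large $\rho$, convex or not?
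\end{prob}
In this case $q_\nu<0$, so Lemma \ref{layer} excludes solutions of the type found in Theorem \ref{thm3}.

\begin{prob}
Describe the family $\Om^\rho$ as $\rho$ decreases.
\end{prob}
Our $\rho_0$ comes from a compactness argument and is not explicit. We also do not address the contact between $\pa D$ and $\pa\Om$ predicted in the second assertion of \cite[Conjecture 7.5]{CY}.

\end{document}
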